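\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,top=1.4in,right=1in,bottom=1.2in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Packing triangles in sparse random graphs one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(G)$ be the largest number of pairwise edge-disjoint triangles in a graph $G$. Bennett, Dudek and Zerbib gave a lower bound on $\nu(G(n,m))$ for $m$ near $n^{3/2}$, which Kahn and Park later improved. We prove a bound stronger than both by a short induction on the number of vertices. It rests on a greedy matching in one neighborhood and one second moment calculation. As an application we recover Tuza's conjecture for $G(n,m)$ for all $m$.
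\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, the \emph{triangle packing number} $\nu(G)$ is the largest number of triangles of $G$ no two of which share an edge. We write $G(n,m)$ for a uniformly random graph with $n$ labeled vertices and $m$ edges, and $G(n,p)$ for the graph in which each pair is an edge independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$ as $n\to\infty$. Throughout, $m=cn^{3/2}$, where $c$ may depend on $n$.

When $c\ge(\log n)^2$, it follows from work of Frankl and R\"odl~\cite{FR} that w.h.p.\ some triangle packing uses almost every edge of $G(n,m)$. Smaller values of $c$ were studied by Bennett, Dudek and Zerbib. To state their main theorem, let $z(t)$ solve $z'=2e^{-z^2}-4z^2$ with $z(0)=0$, let $\zeta\approx0.59307$ be the positive solution of $e^{-\zeta^2}=2\zeta^2$, and put
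\begin{equation}\label{eq:L}
L_\nu(c):=\frac13\left[c-\frac{z(c)}2-2\int_0^c\left(z(t)^2-1+e^{-z(t)^2}\right)dt\right].
\end{equation}

\begin{theorem}[Bennett, Dudek and Zerbib~\cite{BDZ}]\label{thm:bdz}
Let $G=G(n,cn^{3/2})$.
\begin{enumerate}[(i)]
\item Fix $\eps>0$. If $n^{-1/20+\eps}<c\le\frac1{1000}\log\log n$, then w.h.p.
\[
\nu(G)\ge(1+o(1))L_\nu(c)n^{3/2}.
\]
If in addition $c>\frac{\zeta}{6(1-\zeta^2)}$, then w.h.p.\ $\nu(G)\ge(1+o(1))\left[c(1-2\zeta^2)-\zeta/6\right]n^{3/2}$.
\item If $1\ll c\le(\log n)^2$, then w.h.p.\ $\nu(G)\ge(1+o(1))(1-2\zeta^2)cn^{3/2}$.
\end{enumerate}
\end{theorem}

Here $1-2\zeta^2=0.2965\ldots$. The proof in~\cite{BDZ} builds a packing as the edges arrive, and follows several families of degree and codegree statistics by the differential equation method. Bennett, Cushman and Dudek~\cite{BCD} treated a less wasteful process in the same way.

The simplest earlier approach that we know is due to Kahn and Park~\cite{KP}. For $c=\Theta(1)$ they showed that w.h.p.\ $\nu(G)\ge(1-o(1))\xi(4c^2)m$, where
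\[
\xi(d):=\tfrac13\left(1-(1+2d)^{-1/2}\right).
\]
They couple the triangles near an edge with a Galton--Watson triangle-tree and then, following Spencer~\cite{Spencer}, analyze random greedy packing on that tree. They handle $c\to0$ by counting subgraphs, and $c\to\infty$ by a version of Pippenger's theorem.

In this paper we compare the random graph on $n+1$ vertices with a slightly sparser random graph on $n$ vertices. This gives a recursive inequality for $\E\nu$, from which all ranges of $c$ in Theorem~\ref{thm:bdz} follow. No information on codegrees or on the local structure of the graph is needed. Define
\begin{equation}\label{eq:phi}
\phi(d):=\int_0^1\frac{2d\,s(1-s)}{1+3ds}\,\mathrm{d}s .
\end{equation}
We prove the following bound.

\begin{theorem}\label{thm:main}
Let $m=cn^{3/2}\le\binom n2$, where $c\gg n^{-1/12}$. Then w.h.p.
\[
\nu(G(n,m))\ge(1-o(1))\,\phi(4c^2)\,m .
\]
\end{theorem}

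The proof is in Section~\ref{sec:main}. In Section~\ref{sec:bdz} we check that $L_\nu(c)\le c\,\xi(4c^2)<c\,\phi(4c^2)$ for all $c>0$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:bdz} and improves the bound of Kahn and Park for every fixed $c$.

\bigskip

The motivation for these bounds is a problem on the \emph{triangle covering number} $\tau(G)$, the least number of edges whose deletion makes $G$ triangle-free.

\begin{conjecture}[Tuza~\cite{Tuza}]
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

Haxell~\cite{Haxell} proved this with $66/23$ in place of $2$, and a recent preprint~\cite{Vuong} gives $8/3$. The conjecture was verified in~\cite{BDZ} for $G(n,m)$ with $c\le0.2403$ or $c\ge2.1243$, and the remaining values of $c$ were settled independently in~\cite{BCD} and~\cite{KP}. In Section~\ref{sec:tuza} we deduce the full statement from Theorem~\ref{thm:main}.

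\begin{theorem}[\cite{BCD,KP}]\label{thm:tuza}
For every $m=m(n)$, w.h.p.\ $\tau(G(n,m))\le2\nu(G(n,m))$.
\end{theorem}

\section{Finding a triangle packing by induction}\label{sec:main}

\subsection{Outline of the argument}

Let $G^+$ be obtained from a graph $G$ by adding a vertex with neighborhood $N$. A matching $M$ in $G[N]$ gives $|M|$ edge-disjoint triangles through the new vertex, so
\begin{equation}\label{eq:basic}
\nu(G^+)\ge|M|+\nu(G-M),
\end{equation}
where $G-M$ is $G$ with the edges of $M$ deleted. We take $G=G(n,p)$ and find $M$ greedily. The main point is that $N$ is a small random set, and after averaging over $N$ the graph $G-M$ is very close to a binomial random graph of slightly smaller density. So~\eqref{eq:basic} becomes a recursion for
\[
f_n(p):=\E\,\nu(G(n,p)).
\]

Each ingredient has precedents. Covering the edges at a vertex through a matching in its neighborhood is standard in design theory (see, e.g., \cite{BGKLMO}). Greedy matchings in sparse random graphs were analyzed by Dyer, Frieze and Pittel~\cite{DFP}. Our second moment calculation is the usual one for planted models. In particular, Brennan, Bresler and Nagaraj~\cite[Section~3.1]{BBN} use it, also inductively, to absorb a planted clique into a change of edge density. Finally, an induction whose hypothesis is the solution of a differential equation is familiar from Shearer's bound on the independence number~\cite{Shearer}.

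\subsection{Preliminaries}

Let $g$ be $\nu$ or $\tau$. Adding an edge to a graph increases $g$ by $0$ or $1$. Hence
\begin{equation}\label{eq:lip}
0\le f_n(p)-f_n(r)\le\binom n2(p-r)\qquad\text{for } 0\le r\le p\le1.
\end{equation}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} says that a function $Z$ of independent variables satisfies $\Var Z\le\frac12\sum_i\E(Z-Z_i)^2$, where $Z_i$ is obtained by resampling the $i$th variable. It gives
\begin{equation}\label{eq:var}
\Var g(G(n,p))\le\binom n2p .
\end{equation}
If $p=m/\binom n2$, we can realize $G(n,m)$ and $G(n,p)$ as initial segments of one random ordering of the pairs. They then differ in at most $\sqrt m$ edges on average, and with~\eqref{eq:var} we get
\begin{equation}\label{eq:transfer}
\E\,\bigl|g(G(n,m))-\E g(G(n,p))\bigr|\le2\sqrt m .
\end{equation}

By~\eqref{eq:phi}, the function $\phi$ is smooth, increasing and concave on $[0,\infty)$. Also $\phi(d)\sim d/3$ as $d\to0$, and $\phi(d)\to1/3$ as $d\to\infty$. Evaluating the integral gives
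\begin{equation}\label{eq:closed}
\frac{d^2}{1+3d}\,\phi(d)=\frac1{27}\left(v-\frac1v-2\log v\right),\qquad v=1+3d.
\end{equation}
The derivative of the right side with respect to $d$ is $d^2/(1+3d)^2$, and therefore
\begin{equation}\label{eq:ode}
(2+3d)\phi(d)+d(1+3d)\phi'(d)=d .
\end{equation}

In Sections~\ref{sec:greedy}--\ref{sec:induction} we fix $D\ge1$ and assume that $n\ge4D$ and $0<d:=np^2\le D$. In particular $p\le1/2$. Implicit constants there depend only on $D$.

\subsection{The matching $M$}\label{sec:greedy}

Let $G=G(n,p)$ and $k=\lfloor np\rfloor$. Independently of $G$, order the vertices uniformly at random as $x_1,\dots,x_n$, and let $N=\{x_1,\dots,x_k\}$. Start with $M=\emptyset$. At step $i=1,\dots,k$, go through the unmatched vertices $x_j$ with $j<i$ in order, and \emph{test} whether $x_ix_j$ is an edge. As soon as an edge is found, put it in $M$ and end the step. No pair is tested twice, and every edge found goes into $M$.

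\begin{lemma}\label{lem:greedy}
With $\mu:=d/(1+d)$, we have $\E|M|\ge\mu np/2-O(1)$.
\end{lemma}

\begin{proof}
Let $q=1-p$, and let $S_i$ count the vertices among $x_1,\dots,x_i$ that are unmatched after step $i$. Then $S_{i+1}=S_i+1$ with conditional probability $q^{S_i}$, and otherwise $S_{i+1}=S_i-1$. So
\[
\E\left[q^{-S_{i+1}}\mid S_i\right]=q^{-1}+q\left(q^{-S_i}-1\right).
\]
By induction, $\E q^{-S_k}=1+(1-q^k)/q=2-e^{-d}+O(p)$. Since $q^{-1}\ge e^p$, Jensen's inequality gives
\[
p\,\E S_k\le\log(2-e^{-d})+O(p)\le\frac d{1+d}+O(p).
\]
For the last step, note that $e^{d/(1+d)}+e^{-d}$ equals $2$ at $d=0$. Its derivative is nonnegative, by the inequality $v-1/v\ge2\log v$ for $v=1+d$. Thus $\E S_k\le np/(1+d)+O(1)$, and the lemma follows from $2|M|=k-S_k$.
\end{proof}

\subsection{The graph $G-M$}

\begin{lemma}\label{lem:left}
With $r:=p-\E|M|/\binom n2$, we have $\E\,\nu(G-M)=f_n(r)+O(n^{1/4})$.
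\end{lemma}

\begin{proof}
Let $Q\subseteq\binom N2$ be the set of tested pairs. Given $Q$, the pairs $e$ belong to $G-M$ independently, with probabilities $p_e=p\one_{e\notin Q}$. By symmetry, $\alpha:=\P(e\in Q)$ is the same for all pairs $e$, and $\alpha\le(k/n)^2\le p^2$. Counting the expected number of edges of $G-M$ shows that $r=p(1-\alpha)$. In particular $p_e-r=-p(\one_{e\in Q}-\alpha)$.

The likelihood ratio of $G-M$ with respect to $G(n,r)$, at a graph $H$, is
\[
\Lambda(H)=\E_Q\prod_e\left(1+\frac{(p_e-r)(\one_{e\in H}-r)}{r(1-r)}\right),
\]
since the factor for $e$ equals $p_e/r$ if $e\in H$ and $(1-p_e)/(1-r)$ otherwise. Now let $H=G(n,r)$, and let $(N',Q')$ be an independent copy of $(N,Q)$, with corresponding probabilities $p_e'$. Squaring and averaging over $H$ first, we obtain
\[
\E\Lambda(H)^2=\E\prod_e\left(1+\frac{(p_e-r)(p'_e-r)}{r(1-r)}\right)\le\E e^{\beta X},
\]
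where the factors are nonnegative, $\beta=p^2/(r(1-r))=O(p)$, and
\[
X=\sum_e(\one_{e\in Q}-\alpha)(\one_{e\in Q'}-\alpha)=|Q\cap Q'|-\alpha|Q|-\alpha|Q'|+\alpha^2\binom n2 .
\]

By independence, $\E X=0$. Each of the last three terms has absolute value at most $D^2$. So, with $J=|N\cap N'|$, we have $|X|\le J^2+O(1)$. As $pJ\le pk\le D$, it follows that $\beta|X|=O(J+1)$. Moreover,
\[
\P(J\ge j)\le\binom kj\left(\frac kn\right)^j\le\frac{D^j}{j!},
\]
so $\E e^{tJ}=O(1)$ for each fixed $t$. Using $e^y\le1+y+y^2e^{|y|}$, we get
\[
\Var\Lambda(H)\le\E e^{\beta X}-1\le\beta^2\,\E\left[X^2e^{\beta|X|}\right]\le\beta^2\,\E e^{O(J+1)}=O(p^2).
\]
Finally, by the Cauchy--Schwarz inequality and~\eqref{eq:var},
\[
|\E\,\nu(G-M)-f_n(r)|=\bigl|\Cov(\Lambda(H),\nu(H))\bigr|=O(p)\cdot\sqrt{n^2p}=O(n^{1/4}).\qedhere
\]
\end{proof}

\subsection{The induction}\label{sec:induction}

Let $F(x,y):=\frac12x^2y\,\phi(xy^2)$.

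\begin{lemma}\label{lem:mean}
We have $f_n(p)\ge F(n,p)-O(n^{5/4})$.
\end{lemma}

\begin{proof}
The graph $G^+$ has a new vertex joined to $x_1,\dots,x_k$. Joining it instead to $x_1,\dots,x_B$, for an independent $B\sim\mathrm{Bin}(n,p)$, produces $G(n+1,p)$. This changes $\E|B-k|\le\sqrt{np}+1=O(n^{1/4})$ edges on average. So~\eqref{eq:basic} and Lemma~\ref{lem:left} give
\[
f_{n+1}(p)\ge h(\E|M|)-O(n^{1/4}),\qquad\text{where } h(a):=a+f_n\left(p-a\Big/\binom n2\right).
\]
By~\eqref{eq:lip}, $h$ is nondecreasing and $1$-Lipschitz. By Lemma~\ref{lem:greedy} we may therefore replace $\E|M|$ with $\mu(n-1)p/2$ at a cost of $O(1)$. Writing $p^*=p(1-\mu/n)$, we obtain
\begin{equation}\label{eq:rec}
f_{n+1}(p)-f_n(p^*)\ge\frac{\mu np}2-O(n^{1/4}).
\end{equation}

The function $F$ obeys the same recursion. Indeed, $F(nx,y/\sqrt n)=n^{3/2}F(x,y)$, and $F$ is smooth on $[1,2]\times[0,\sqrt D]$. By Taylor's theorem and then~\eqref{eq:ode},
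\begin{align*}
F(n+1,p)-F(n,p^*)
&=n^{3/2}\left[F\left(1+\tfrac1n,\sqrt d\right)-F\left(1,\left(1-\tfrac\mu n\right)\sqrt d\right)\right]\\
&=\frac{np}2\bigl[(2+\mu)\phi(d)+(1+2\mu)d\phi'(d)\bigr]+O(n^{-1/2})\\
&=\frac{\mu np}2+O(n^{-1/2}).
\end{align*}
Let $\delta_n$ be the supremum of $F(n,p)-f_n(p)$ over $0<p\le\sqrt{D/n}$. Subtracting~\eqref{eq:rec} gives $\delta_{n+1}\le\delta_n+O(n^{1/4})$. Since $\delta_{\lceil4D\rceil}=O(1)$, summing over $n$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $p=m/\binom n2\ge2cn^{-1/2}$. By passing to subsequences, we may assume that $c$ is bounded or tends to infinity.

If $c$ is bounded, then $F(n,p)\ge\phi(4c^2)m=\Theta(c^3n^{3/2})\gg n^{5/4}$. The theorem follows from Lemma~\ref{lem:mean}, \eqref{eq:transfer} and Markov's inequality.

If $c\to\infty$, fix $D\ge1$ and let $p_0=\sqrt{D/n}$. Generate $G(n,p)$ by giving the pairs independent uniform labels in $[0,1]$ and keeping those with labels below $p$. Disjoint subintervals of $[0,p)$ of length $p_0$ yield edge-disjoint subgraphs, each distributed as $G(n,p_0)$. Hence
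\[
f_n(p)\ge\lfloor p/p_0\rfloor f_n(p_0)\ge(1-o(1))\phi(D)m
\]
by Lemma~\ref{lem:mean}. As $D$ is arbitrary, $f_n(p)\ge(1/3-o(1))m$. Since $\phi\le1/3$, we again finish by~\eqref{eq:transfer}. \qed

\section{Proof of Theorem~\ref{thm:bdz}}\label{sec:bdz}

It remains only to compare deterministic functions. The solution $z(t)$ increases from $0$ and stays below the equilibrium $\zeta$. Thus $w(t):=1-e^{-z(t)^2}$ satisfies $0\le w\le1-2\zeta^2<1/3$.

\begin{lemma}\label{lem:compare}
For all $c>0$ we have $L_\nu(c)\le c\,\xi(4c^2)<c\,\phi(4c^2)$.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:L} gives $L_\nu'=w$. Since $z^2=-\log(1-w)\ge w+w^2/2$, we have $z'\le2(1-3w-w^2)$. Hence
\[
w'=2z(1-w)z'\le4z(1-4w+2w^2+w^3)\le4z(1-3w)^{4/3},
\]
because $(1-3w)^{4/3}=1-4w+2w^2+\frac43w^3+\cdots$ with all further coefficients positive. We also have
\[
2z^2=\int_0^w\frac{2\,du}{1-u}\le\int_0^w\frac{2\,du}{(1-3u)^{1/3}}=1-(1-3w)^{2/3}.
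\]
So the function $y:=(1-3w)^{-2/3}-1$ satisfies $y'\le8z(1-3w)^{-1/3}\le4\sqrt{2y}$. As $y(0)=0$, this gives $y(t)\le8t^2$, that is,
\[
w(t)\le\tfrac13\left(1-(1+8t^2)^{-3/2}\right)=\bigl(t\,\xi(4t^2)\bigr)'.
\]
Integrating from $0$ to $c$ proves the first inequality.

For the second, put $s=(1+2d)^{-1/2}$, so that $\xi(d)=(1-s)/3$ and $\xi'(d)=s^3/3$. For $d>0$,
\[
d-(2+3d)\xi(d)-d(1+3d)\xi'(d)=\frac{(1-s)^3(3+s)}{12s}>0 .
\]
By~\eqref{eq:ode}, this expression multiplied by $d/(1+3d)^2$ is the derivative of $\frac{d^2}{1+3d}(\phi(d)-\xi(d))$. The latter function vanishes at $0$, so $\phi(d)>\xi(d)$.
\end{proof}

Since $n^{-1/20+\eps}\gg n^{-1/12}$, Theorem~\ref{thm:main} and Lemma~\ref{lem:compare} give the first bound in Theorem~\ref{thm:bdz}(i). The integrand in~\eqref{eq:L} increases with $z$, so it is at most $\zeta^2-1+e^{-\zeta^2}=3\zeta^2-1$. Hence $L_\nu(c)\ge c(1-2\zeta^2)-\zeta/6$, which gives the second bound. Part (ii) follows from Theorem~\ref{thm:main} because $\phi(4c^2)\to1/3>1-2\zeta^2$ as $c\to\infty$. \qed

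\section{Proof of Theorem~\ref{thm:tuza}}\label{sec:tuza}

Let $G=G(n,m)$ and $p=m/\binom n2$. We may assume that $4c^2$, and hence $np^2$, tends to a limit $d\in[0,\infty]$. The two extreme cases are routine, and are handled much as in~\cite{BDZ,KP}.

If $d=\infty$, then w.h.p.\ $\nu(G)\ge(1/3-o(1))m$. Deleting the edges outside a largest cut shows that $\tau(G)\le m/2$, and we are done.

If $d=0$, let $T$ count the triangles of $G$, and let $P$ count the pairs of triangles with a common edge. Then $\tau(G)\le T$ and $\nu(G)\ge T-P$, so it is enough that $P\le T/2$. We have $\E P\le3np^2\,\E T=o(\E T)$. Along a subsequence where $\E T$ is bounded, w.h.p.\ $P=0$. So suppose that $\E T\to\infty$. Edge-disjoint triangles are negatively correlated in $G(n,m)$, so $\Var T\le\E T+2\E P$. By the inequalities of Chebyshev and Markov, w.h.p.\ $T\ge\E T/2\ge2P$.

For $0<d<\infty$ we use a simplified form of the cover in~\cite{KP}. Color the vertices of $G(n,p)$ with two colors uniformly at random. Every triangle has one or three monochromatic edges. Mark one of these uniformly at random, independently for each triangle. The marked edges meet all triangles. Given that $xy$ is a monochromatic edge, each other vertex independently causes $xy$ to be marked with probability $p^2(\frac12+\frac12\cdot\frac13)=\frac23p^2$. Thus
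\[
\E\,\tau(G(n,p))\le\frac m2\left(1-\left(1-\tfrac23p^2\right)^{n-2}\right)=\frac m2\left(1-e^{-2d/3}+o(1)\right).
\]
In Appendix~\ref{sec:app} we check that
\begin{equation}\label{eq:num}
1-e^{-2d/3}<4\phi(d)\qquad\text{for all } d>0.
\end{equation}
Now~\eqref{eq:transfer} and Theorem~\ref{thm:main} give $\tau(G)\le2\nu(G)$ w.h.p. \qed

\section{Concluding remarks}

For large $d=4c^2$, the proportion of edges left uncovered in Theorem~\ref{thm:main} is $1-3\phi(d)\sim\frac{2\log d}{3d}$. For random greedy packing it is $1-3\xi(d)\sim(2d)^{-1/2}$. On the other hand, a proportion of about $e^{-d}$ of the edges lie in no triangle. It would be interesting to know whether the proportion left uncovered by a maximum packing decays exponentially in $d$.

One could try to use a maximum matching of $G[N]$ in~\eqref{eq:basic}. However, the proof of Lemma~\ref{lem:left} uses that every edge found is deleted, while a search for a maximum matching also reveals edges that remain in the graph. That lemma would have to be extended.

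\appendix
\section{The inequality for the triangle cover}\label{sec:app}

We prove~\eqref{eq:num}, which is used only for Theorem~\ref{thm:tuza}, by comparing chords with tangents as in~\cite[Appendix~A]{KP}. Put $x=2d/3$ and $A(x)=1-4\phi(3x/2)$. We must show that $A(x)<e^{-x}$ for $x>0$. The function $A$ is convex and decreasing, $A(0)=1$, and by~\eqref{eq:closed},
\[
A(x)=\frac83\cdot\frac{(1+u)\log(1+u)-u}{u^2}-\frac13,\qquad u=\frac{9x}2 .
\]
The graph of $e^{-x}$ lies above each of its tangents $\ell_t(x)=e^{-t}(1+t-x)$. By convexity of $A$, on an interval $[a,b]$ it suffices to compare $A$ with one such tangent at the two endpoints. In the table, values of $A$ are rounded up and values of $\ell_t$ are rounded down.
\[
\begin{array}{c|c|rr|rr}
[a,b]&t&A(a)&\ell_t(a)&A(b)&\ell_t(b)\\ \hline
{[0,\,0.5]}&0&1&1&0.4993&0.5\\
{[0.5,\,1.5]}&1.2&0.4993&0.5120&0.2005&0.2108\\
{[1.5,\,2]}&1.8&0.2005&0.2148&0.1285&0.1322\\
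{[2,\,2.5]}&2.3&0.1285&0.1303&0.0764&0.0802\\
{[2.5,\,4]}&2.9&0.0764&0.0770&-0.0210&-0.0056
\end{array}
\]
All comparisons are strict except the one at $x=0$, so $A(x)<e^{-x}$ on $(0,4]$. For $x\ge4$ we have $A(x)\le A(4)<0$. This proves~\eqref{eq:num}.

\begin{thebibliography}{99}

\bibitem{BGKLMO}
B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms \textbf{57} (2020), 47--63.

\bibitem{BCD}
P.~Bennett, R.~Cushman and A.~Dudek, \emph{Closing the random graph gap in Tuza's conjecture through the online triangle packing process}, SIAM J. Discrete Math. \textbf{35} (2021), 2145--2169.

\bibitem{BDZ}
P.~Bennett, A.~Dudek and S.~Zerbib, \emph{Large triangle packings and Tuza's conjecture in sparse random graphs}, Combin. Probab. Comput. \textbf{29} (2020), 757--779.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

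\bibitem{BBN}
M.~Brennan, G.~Bresler and D.~Nagaraj, \emph{Phase transitions for detecting latent geometry in random graphs}, Probab. Theory Related Fields \textbf{178} (2020), 1215--1289; arXiv:1910.14167.

\bibitem{DFP}
M.~Dyer, A.~Frieze and B.~Pittel, \emph{The average performance of the greedy matching algorithm}, Ann. Appl. Probab. \textbf{3} (1993), 526--552.

\bibitem{FR}
P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J. Combin. \textbf{6} (1985), 317--326.

\bibitem{Haxell}
P.~Haxell, \emph{Packing and covering triangles in graphs}, Discrete Math. \textbf{195} (1999), 251--254.

\bibitem{KP}
J.~Kahn and J.~Park, \emph{Tuza's conjecture for random graphs}, Random Structures Algorithms \textbf{61} (2022), 235--249; arXiv:2007.04351.

\bibitem{Vuong}
Nguyen Minh Vuong, \emph{A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture}, preprint (2026), arXiv:2612.12882.

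\bibitem{Shearer}
J.~B.~Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{Spencer}
J.~Spencer, \emph{Asymptotic packing via a branching process}, Random Structures Algorithms \textbf{7} (1995), 167--172.

\bibitem{Tuza}
Zs.~Tuza, \emph{Conjecture}, in: Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984, p.~888.

\end{thebibliography}

\end{document}
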